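\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exampl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Net}{\mathbb N}
\newcommand{\Int}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Real}{\mathbb R}
\newcommand{\tG}{\mathcal G}
\newcommand{\res}{\Re}
\newcommand{\nucong}{\cong_\nu}
\newcommand{\per}{\operatorname{per}}
\newcommand{\tr}{\mathsf t}
\newcommand{\xl}[2]{{}^{[#2]}{#1}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Layered resultants of products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 15A15, 16Y60; Secondary 13P15, 14T10, 15A80.}
\keywords{Layered domains, resultants, Sylvester matrix, permanent, primary polynomials, transfer matrices, stable polynomials.}

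\begin{abstract}
Izhakian, Knebusch, and Rowen conjectured that the layered resultant of $f$ and $gh$ surpasses the product of the resultants of $f$ with $g$ and with $h$. We disprove this, and find what holds instead. When $f$ is a product of linear factors, or more generally has no missing terms in its primary parts, the conjecture holds for all $g,h$ if and only if $f$ has no corner root of multiplicity three or more. For every $f$ of degree $m$, the ratio of the two layers is at least $(\sqrt2\,m)^{-m}$, whatever the degrees of $g$ and $h$, and it can be smaller than $(e^2/m)^m$. Both results come from an analog of Poisson's product formula for the permanent of the Sylvester matrix.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small \tableofcontents}

\section{Introduction}

Tropical mathematics has no subtraction, so determinants give way to permanents, and the resultant $|\res(f,g)|$ of two polynomials is taken to be the permanent of their Sylvester matrix. Over the max-plus algebra the classical product formula survives this change, as shown by Odagiri \cite{O}, and Izhakian and Rowen \cite{IR} developed the supertropical version.

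The layered theory of Izhakian, Knebusch, and Rowen \cite{IKR} is finer. Besides the max-plus value of a sum (its $\nu$-value), it records a \emph{layer}, which counts the dominant terms. At this level the resultant is no longer multiplicative. The main theorems on resultants in \cite{IKR} say that
\begin{equation}\label{nueq}
|\res(f,gh)|\ \nucong\ |\res(f,g)|\,|\res(f,h)|,
\end{equation}
and that the layers can disagree only on account of common corner roots \cite[Theorems 8.25 and 8.33]{IKR}. The conjecture at the end of \cite[\S8]{IKR} is that the error always has the same sign:
\begin{equation}\label{conj}
|\res(f,gh)|\ \models_L\ |\res(f,g)|\,|\res(f,h)|,
\end{equation}
that is, the layer on the left is at least the layer on the right. It is supported there by results on simple common roots, on linear factors, and on layers truncated at level $4$ \cite[Proposition 8.31, Lemma 8.34, Theorem 8.37]{IKR}, and by computer checks in low degree. We know of no later progress on it.

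Write $P(f,g)$ for the permanent of the Sylvester matrix of two real polynomials with non-negative coefficients. In these terms \eqref{conj} asks whether $P(f,gh)\ge P(f,g)P(f,h)$. We have three aims:
\begin{itemize}
\item Estimate $P(f,g)$ by a product formula. For monic $f$ of degree $m$ with $f(0)>0$ we construct positive numbers $r_1,\dots,r_m$ such that, for every $g$,
\begin{equation}\label{poisson}
\frac{m!}{m^m}\prod_{l=1}^m g(r_l)\ \le\ P(f,g)\ \le\ 2^{m/2}m!\prod_{l=1}^m g(r_l).
\end{equation}
\item Settle the conjecture. It is false. If the primary parts of $f$ have no missing terms, then \eqref{conj} holds for all $g,h$ precisely when every corner root of $f$ has multiplicity at most $2$ (Theorem~\ref{range}). In particular it fails for $f=(\lambda+\gamma)^3$ and $g=h=(\lambda+\gamma)^N$, with $\gamma$ tangible and $N$ large.
\item Measure the failure. The infimum $c_m$ of the ratio of the two layers in \eqref{conj}, over all $f$ of degree $m$ and all $g,h$, satisfies
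\[
(\sqrt2\,m)^{-m}\ \le\ c_m\ \le\ \frac{m^m}{(m!)^2}\ <\ (e^2/m)^m
\]
(Theorem~\ref{loss}). The ratio is also bounded above in terms of $m$ alone. Thus \eqref{nueq} extends from $\nu$-values to layers, up to a factor independent of $g$ and $h$.
\end{itemize}

In \S\ref{back} we reduce the layered questions to questions about $P$. The numbers $r_l$ are defined in \S\ref{transfer} as quotients of Perron roots of transfer matrices. The main case is that of a \emph{reduced} $f$, one that is not a polynomial in $x^d$ for any $d>1$, and then the $r_l$ turn out to be distinct.

In \S\ref{product} we prove the product formula for reduced $f$ with the best possible upper constant $C(f)$, and show that $P(f,g^N)\sim C(f)\prod_l g(r_l)^N$ whenever $g$ is not a monomial. This explains why the conjecture fails: the constant occurs once in $P(f,g^{2N})$ but twice in $P(f,g^N)^2$. In \S\ref{constant} we show that $C(f)>1$ as soon as $m\ge3$, and determine how large it can be up to an exponential factor.

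The layered theorems are assembled in \S\ref{main}, and \S\ref{examples} contains a counterexample small enough to be checked by hand. Two points are left open: the exact value of $c_m$, and whether \eqref{conj} holds for primary trinomials with exponents $0,d,2d$, where $d\ge2$.

Our tools come from several places. The transfer matrices are those of the theory of permanents of circulants; see Minc \cite{M}, and also \cite{GLW,AK}. Switching along alternating paths is a standard device for comparing products of matching counts, cf.~\cite{K}. The lower bound in \eqref{poisson} rests on the van der Waerden inequality of Gurvits \cite{G}, and on a concavity property that goes back to Marcus and Lopes \cite{ML} and is known for hyperbolic polynomials \cite{BGLS}. The Sylvester permanent has also been studied over idempotent semirings \cite{HKSS}, where the counts considered here are not visible.

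\section{Background}\label{back}

\subsection{Layered resultants}

We follow \cite{IKR}, and cite it by the numbering of its arXiv version. The sorting semiring $L$ is one of $\Net=\{1,2,\dots\}$, $\Q_{>0}$, $\Real_{>0}$, and $\tG$ is a divisible ordered Abelian group. The \textbf{layered domain} $R=R(L,\tG)$ consists of the symbols $\xl{\gamma}{\ell}$, with \textbf{value} $\gamma\in\tG$ and \textbf{layer} $s(\xl{\gamma}{\ell})=\ell\in L$. Multiplication is componentwise. The sum of two elements of different values is the one of larger value, and $\xl{\gamma}{k}+\xl{\gamma}{\ell}=\xl{\gamma}{k+\ell}$. We identify $\gamma$ with the \textbf{tangible} element $\xl{\gamma}{1}$, and adjoin a zero. The notation $a\nucong b$ means that $a$ and $b$ have the same value. For such elements the surpassing relation $a\models_L b$ amounts to $s(a)\ge s(b)$.

As in \cite{IKR}, polynomials in $R[\lambda]$ are assumed to have nonzero constant term. If $\deg f=m$ and $\deg g=n$, the \textbf{Sylvester matrix} $\res(f,g)$ has as its rows the coefficient vectors of $\lambda^kf$ $(0\le k<n)$ and $\lambda^jg$ $(0\le j<m)$. Its permanent $|\res(f,g)|$ is the \textbf{layered resultant}. For nonzero $f,g\in\Real_{\ge0}[x]$ the same permanent is denoted by $P(f,g)$. Both are symmetric in $f$ and $g$, and the empty permanent is $1$.

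\begin{defn}
Let $f=\sum\alpha_j\lambda^j\in R[\lambda]$ and $\gamma\in\tG$. An exponent $j$ is \textbf{dominant} at $\gamma$ if the value of $\alpha_j\gamma^j$ is maximal. The \textbf{layer polynomial} of $f$ at $\gamma$ is
\[
f_\gamma:=\sum_{j\text{ dominant}}s(\alpha_j)\,x^{j-j_{\min}}\in\Real_{\ge0}[x],
\]
where $j_{\min}$ is the least dominant exponent. If $m_\gamma:=\deg f_\gamma$ is positive, $\gamma$ is a \textbf{corner root} of \textbf{multiplicity} $m_\gamma$, and we write $d_\gamma$ for the greatest common divisor of the exponents occurring in $f_\gamma$.
\end{defn}

Thus $f_\gamma$ records the layers of the $\gamma$-primary part of $f$. Clearly $(gh)_\gamma=g_\gamma h_\gamma$ and $\sum_\gamma m_\gamma=\deg f$. The next result is essentially \cite[Lemma 8.7 and Theorem 8.33]{IKR}. We include a proof of the form that we need.

\begin{prop}\label{reduction}
$s(|\res(f,g)|)=\prod_{\gamma\in\tG}P(f_\gamma,g_\gamma)$.
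\end{prop}

\begin{proof}
Write $\tG$ additively, and let $\gamma_1<\dots<\gamma_t$ be the corner roots of $fg$. There are integers $0=j_0\le\dots\le j_t=m$ such that $j_{i-1}$ and $j_i$ are the extreme dominant exponents of $f$ at $\gamma_i$. Let $\varphi(j)$ be the least concave majorant of the values of the coefficients of $f$. Define $k_i$ and $\psi(k)$ likewise for $g$, and put $u_i=j_i+k_i$ and $\chi(u)=\max_{j+k=u}(\varphi(j)+\psi(k))$. The rectangle $[j_{i-1},j_i]\times[k_{i-1},k_i]$ is the set of maximizers of $\varphi(j)+\psi(k)+(j+k)\gamma_i$. So for $u_{i-1}\le u\le u_i$, the pairs attaining $\chi(u)$ are exactly the pairs in this rectangle with $j+k=u$.

Add $\psi(k)$ to the values in the row $\lambda^kf$, add $\varphi(j)$ to those in the row $\lambda^jg$, and subtract $\chi(u)$ from those in column $u$. This does not change the layer of the permanent, and now all values are $\le0$. Consider the rows $\lambda^kf$ with $k_{i-1}\le k<k_i$ and $\lambda^jg$ with $j_{i-1}\le j<j_i$. They have no entries of value $0$ in the columns $u\ge u_i$. In the columns $u_{i-1}\le u<u_i$, their entries of value $0$ are exactly the coefficients dominant at $\gamma_i$. Hence the layers of the entries of value $0$ form a block triangular matrix, whose diagonal blocks are the Sylvester matrices of $(f_{\gamma_i},g_{\gamma_i})$. Its permanent is positive, and therefore is the layer of $|\res(f,g)|$.
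\end{proof}

\subsection{Normalization}

For layered polynomials, and for real polynomials with non-negative coefficients and positive constant terms, we put respectively
\[
\theta(f;g,h):=\frac{s(|\res(f,gh)|)}{s(|\res(f,g)|)\,s(|\res(f,h)|)},
\qquad
\theta(f;g,h):=\frac{P(f,gh)}{P(f,g)P(f,h)} .
\]
In view of \eqref{nueq}, the relation \eqref{conj} says that $\theta(f;g,h)\ge1$. By Proposition~\ref{reduction},
\begin{equation}\label{local}
\theta(f;g,h)=\prod_\gamma\theta(f_\gamma;g_\gamma,h_\gamma),
\end{equation}
where only the corner roots of $f$ contribute.

\begin{rem}\label{normal}
For real polynomials and $c,t>0$, scaling rows and columns gives $P(cf(tx),g(tx))=c^nt^{mn}P(f,g)$. Such substitutions preserve $\theta$, so we may assume that $f$ is \textbf{normalized}, meaning that its leading and constant coefficients are $1$. Sorting rows and columns by their residues modulo $d$ gives
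\[
P(f(x^d),g(x^d))=P(f,g)^d .
\]
We call $f$ \textbf{reduced} if the exponents occurring in it have greatest common divisor $1$.
\end{rem}

\section{Transfer matrices}\label{transfer}

In \S\S\ref{transfer}--\ref{constant}, $f=\sum_{j=0}^ma_jx^j\in\Real_{\ge0}[x]$ is normalized, of degree $m\ge1$, and $g=\sum b_kx^k$ and $h$ are nonzero elements of $\Real_{\ge0}[x]$. Intervals such as $[0,m)$ consist of integers.

\subsection{Matchings}

Take a row and a column for each integer, and join row $i$ to column $i+j$ by an edge of weight $a_j$, for $0\le j\le m$. The weight of a matching is the product of the weights of its edges. Let $Z(I,J)$ be the total weight of the perfect matchings of the finite set of rows $I$ with the set of columns $J$. For an $m$-subset $U\subseteq[0,N+m)$ put
\[
F(U):=Z\big([0,N),\,[0,N+m)\setminus U\big).
\]
This does not depend on $N$, since $a_m=1$, and $F([0,m))=1$. We also regard a function of sets as a symmetric function of tuples, equal to $0$ when two entries coincide. Expanding along the rows $x^ig$ gives
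\begin{equation}\label{laplace}
P(f,g)=\sum_{k_0,\dots,k_{m-1}}b_{k_0}\cdots b_{k_{m-1}}\,F(k_0,\,k_1+1,\,\dots,\,k_{m-1}+m-1).
\end{equation}

We build a matching one row at a time. Its \textbf{state} at time $i$ is the set $S\subseteq[0,m)$ such that $S+i$ is the set of columns $\ge i$ already in use before row $i$ is treated. On the real vector space with basis $\{e_S: S\subseteq[0,m)\}$ define
\[
Ae_S=\sum_{j:\ 0\in S\cup\{j\}}a_je_{S_j},\qquad
Be_S=\sum_{j:\ 0\notin S\cup\{j\}}a_je_{S_j},
\]
where $j$ runs over $[0,m]\setminus S$ and $S_j=((S\cup\{j\})\setminus\{0\})-1$. Also put $De_S=e_{(S\setminus\{0\})-1}$ if $0\in S$, and $De_S=0$ otherwise. Thus $A$ matches the current row and requires the current column to be covered; $B$ matches the row and leaves the column uncovered; and $D$ skips the row and requires the column to be covered. They change $|S|$ by $0$, $1$, and $-1$, respectively.

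Let $N\ge m$, let $U,V\subseteq[0,N)$ be disjoint, and let $X_i$ be $B$ for $i\in U$, $D$ for $i\in V$, and $A$ otherwise. For states $S,T$ with $S\cap U=\emptyset$, the description just given shows that
\begin{equation}\label{word}
e_T^{\tr}X_{N-1}\cdots X_0\,e_S=Z\Big([0,N)\setminus V,\ \big([0,N)\cup(T+N)\big)\setminus(S\cup U)\Big).
\end{equation}
Here the columns of $S$ count as being in use from the outset. We abbreviate $e_{[0,l)}$ to $e_l$.

\begin{defn}
Let $A_l$ be the restriction of $A$ to the states of size $l$, and $\rho_l$ its spectral radius. Put
\[
r_l:=\frac{\rho_{l-1}}{\rho_l}\quad(1\le l\le m),\qquad \Pi(g):=\prod_{l=1}^mg(r_l).
\]
\end{defn}

Identify $[0,m)$ with $\Int/m\Int$, and let $\Gamma$ be the rotation $e_S\mapsto e_{S-1}$. Let $E_i$ be the operator which moves the element $i$ of a state, if present, to an unoccupied place $i+j$, with weight $a_j$, summed over $0<j<m$. Then $A=\Gamma(I+E_0)$. In particular $\rho_l\ge1$, $\rho_0=\rho_m=1$, and
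\begin{equation}\label{rotate}
A^N=\Gamma^N(I+E_{N-1})\cdots(I+E_0).
\end{equation}

\begin{lem}\label{primitive}
If $f$ is reduced, then each $A_l$ is primitive.
\end{lem}

\begin{proof}
The $j$ with $a_j>0$ generate $\Int/m\Int$. So given $u\in S$ and $u'\notin S$, there is a simple path from $u$ to $u'$ with such steps. Move the last element of $S$ on this path to $u'$, then the previous one to the place just vacated, and so on. This replaces $u$ by $u'$. Hence any state can be taken to any other of the same size by moves of positive weight. Every fixed sequence of moves occurs in the expansion of \eqref{rotate} for large $N$, so $A_l^N$ is positive.
\end{proof}

\subsection{Perron vectors}

From here to the end of \S\ref{constant}, $f$ is reduced unless stated otherwise. By the Perron--Frobenius theorem, $A_l$ has a positive column eigenvector $v_l$ and a positive row eigenvector $w_l$, with $w_lv_l=1$ and
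\begin{equation}\label{PF}
\rho_l^{-N}A_l^N\longrightarrow v_lw_l .
\end{equation}
For $l=0,m$ we take $v_l=e_l$. Define the positive numbers
\[
\kappa_l:=\rho_l^{-1}\,w_lBv_{l-1},\qquad K:=\kappa_1\cdots\kappa_m,\qquad
C(f):=K\,\per\big(r_l^{\,i}\big)_{1\le l\le m,\ 0\le i<m}.
\]
The last two do not depend on the scaling of $v_1,\dots,v_{m-1}$.

For an $l$-subset $U\subseteq[0,N)$, with the $X_i$ as above and $V=\emptyset$, put
\[
F_l(U):=\rho_l^{-N}\,w_lX_{N-1}\cdots X_0\,v_0 .
\]
This does not depend on $N$. We have $F_0(\emptyset)=1$, $F_1(u)=\kappa_1r_1^u$, and $F_m=F$.

\begin{lem}\label{basic} $ $
\begin{enumerate}
\item $F_l(U+1)=\rho_l^{-1}F_l(U)$.
\item If $|W|=l-1$, then $r_l^{-u}F_l(W\cup\{u\})\to\kappa_lF_{l-1}(W)$ as $u\to\infty$. In particular no $F_l$ vanishes identically.
\item $F(u_1,\dots,u_m)\prod_lr_l^{-u_l}\to K$ as all the differences $u_{l+1}-u_l$ tend to $+\infty$.
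\item If $u_2,\dots,u_l\ge1$, then $F_l(0,u_2,\dots,u_l)=\sum_{j=1}^ma_jF_l(j,u_2,\dots,u_l)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) holds because $Av_0=v_0$.

(ii): If $W\subseteq[0,N)$ has word $X_{N-1}\cdots X_0$ and $u\ge N$, then
\[
F_l(W\cup\{u\})=\rho_l^{-u-1}w_lBA_{l-1}^{u-N}X_{N-1}\cdots X_0v_0,
\]
and we apply \eqref{PF}.

(iii): Apply \eqref{PF} to each power in
\begin{equation}\label{upword}
F(u_1,\dots,u_m)=w_mBA_{m-1}^{u_m-u_{m-1}-1}B\cdots BA_1^{u_2-u_1-1}Bv_0 .
\end{equation}

(iv): By \eqref{word} it suffices to prove the identity for $U\mapsto Z([0,N),J\setminus U)$, where $J\supseteq[0,N)$ consists of non-negative integers and $N$ is large. Expand the left side along row $0$. On the right side row $0$ must be matched to column $0$, with weight $a_0=1$, and the same terms result.
\end{proof}

The union of two matchings consists of alternating paths and alternating cycles, a common edge being counted as a cycle. To \textbf{switch} along one of these paths is to move each of its edges to the other matching. This preserves the product of the two weights, and switching again undoes it.

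\begin{prop}\label{distinct}
$r_1<r_2<\dots<r_m$.
\end{prop}

\begin{proof}
We must show that $\rho_{l-1}\rho_{l+1}<\rho_l^2$ for $0<l<m$. By \eqref{word}, $e_k^{\tr}A^Ne_k=Z([0,N),[k,N+k))$. Take a matching counted here for $k=l-1$ and another for $k=l+1$. The alternating path starting at column $l-1$ ends at column $N+l-1$ or $N+l$. Switching along it gives two matchings that correspond to walks of length $N$ for $A_l$, with initial states $[0,l)$ and $[0,l]\setminus\{l-1\}$.

At each time, the multiset union of the two states is unchanged by the switch. It therefore has at least $l+1$ distinct elements, so the two new states are never equal. Let $A'$ be the principal submatrix of $A_l\otimes A_l$ indexed by the pairs of unequal states. We have shown that $(e_{l-1}^{\tr}A^Ne_{l-1})(e_{l+1}^{\tr}A^Ne_{l+1})$ is at most the sum of the entries of $(A')^N$. By \eqref{PF}, $\rho_{l-1}\rho_{l+1}$ is at most the spectral radius of $A'$. This is less than $\rho_l^2$, since $A'$ is a proper principal submatrix of the primitive matrix $A_l\otimes A_l$.
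\end{proof}

\section{The product formula}\label{product}

\subsection{The upper bound}

\begin{lem}\label{exchange}
$F_l(U)\le\kappa_l\sum_{u\in U}r_l^u\,F_{l-1}(U\setminus\{u\})$ for $1\le l\le m$.
\end{lem}

\begin{proof}
Write $U_{u\to u'}$ for $U$ with $u$ replaced by $u'$. We claim that for $l$-sets $U,U'$ and $u'\in U'\setminus U$,
\begin{equation}\label{pluecker}
F_l(U)F_l(U')\le\sum_{u\in U\setminus U'}F_l(U_{u\to u'})\,F_l(U'_{u'\to u}).
\end{equation}
For $l=m$, take matchings counted by $F(U)$ and $F(U')$, with the same $N$. The alternating path starting at column $u'$ ends at a column $u\in U\setminus U'$, and switching along it is an injection into the pairs counted on the right. To pass from $l$ to $l-1$, adjoin the same element $t$ to both sets, let $t\to\infty$, and use Lemma~\ref{basic}(ii).

Now fix $W$ with $F_{l-1}(W)>0$, and take $t$ larger than every element of $W$. Apply \eqref{pluecker} to $U+t$ and $W\cup\{u'\}$, and let $u'\to\infty$. After using Lemma~\ref{basic}(i), we get
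\[
F_l(U)F_{l-1}(W)\le\sum_{u\in U}F_{l-1}(U\setminus\{u\})\ r_l^{-t}F_l(W\cup\{u+t\}).
\]
Let $t\to\infty$ and cancel $F_{l-1}(W)$.
\end{proof}

\begin{prop}\label{upper}
$P(f,g)\le C(f)\,\Pi(g)$.
\end{prop}

\begin{proof}
Iterating Lemma~\ref{exchange} gives $F(u_0,\dots,u_{m-1})\le K\per(r_l^{u_i})$, which is trivially true also when two entries coincide. Substitute this in \eqref{laplace}, and use $\sum_kb_kr_l^{k+i}=g(r_l)r_l^i$.
\end{proof}

\subsection{The lower bound}

Call a real polynomial in several variables \textbf{stable} if either it is zero, or it does not vanish when all its variables have positive real part. By the theorems of Gauss--Lucas and Hurwitz, stability is preserved by products, partial derivatives, setting a variable to $0$, substituting linear forms with non-negative coefficients, and coefficientwise limits in bounded degree; see \cite{COSW}. We need the following theorem of Gurvits.

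\begin{thm}[{\cite{G}}]\label{gurvits}
Let $Q(t_0,\dots,t_{m-1})$ be stable and homogeneous of degree $m$, with non-negative coefficients. Then the coefficient of $t_0\cdots t_{m-1}$ in $Q$ is at least
\[
\frac{m!}{m^m}\ \inf_{t_i>0}\frac{Q(t_0,\dots,t_{m-1})}{t_0\cdots t_{m-1}} .
\]
\end{thm}

We identify a polynomial $y=\sum y_ux^u$ with its coefficient vector, and put
\[
\Phi_l(y):=\sum_{|U|=l}F_l(U)\prod_{u\in U}y_u .
\]
It is understood that $y$ is restricted to an arbitrarily large finite set of coordinates.

\begin{lem}\label{stable}
The polynomials $\Phi_l(y)$ $(0\le l\le m)$ and $\Phi_l(y)+t\,\Phi_{l-1}(y)$ $(1\le l\le m)$ are stable.
\end{lem}

\begin{proof}
As usual for matching polynomials, cf.~\cite{COSW}, $\Phi_m$ is stable because it is the coefficient of $z_0\cdots z_{N+m-1}$ in the stable polynomial
\[
\prod_{i=0}^{N-1}\bigg(\sum_{j=0}^ma_jz_{i+j}\bigg)\prod_{u=0}^{N+m-1}(1+y_uz_u).
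\]
Suppose $\Phi_l$ is stable on every finite set of coordinates. Adjoin one further coordinate $y_u=\kappa_l^{-1}r_l^{-u}t$ and let $u\to\infty$. By Lemma~\ref{basic}(ii) the limit is $\Phi_l+t\Phi_{l-1}$. So this is stable, and so is its derivative $\Phi_{l-1}$.
\end{proof}

\begin{lem}\label{growth}
$\Phi_m(hy)\ge\Pi(h)\,\Phi_m(y)$ for all $y\in\Real_{\ge0}[x]$.
\end{lem}

\begin{proof}
Put $q_l=\Phi_l/\Phi_{l-1}$, which is homogeneous of degree $1$. We first recall why $q_l$ is superadditive, cf.~\cite{ML,BGLS}. By Lemma~\ref{stable}, if all coordinates of $z$ have positive real part then $q_l(z)$ is defined and $\operatorname{Re}q_l(z)\ge0$. Let $y,y'$ be positive vectors. Taking $z=-\sqrt{-1}\,(y+\zeta y')$, we see that the real rational function $\zeta\mapsto q_l(y+\zeta y')$ has non-negative imaginary part on the upper half-plane. So it has the form
\[
\alpha\zeta+\beta-\sum_i\frac{\mu_i}{\zeta-\zeta_i},\qquad \mu_i>0,\quad\zeta_i\in\Real .
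\]
It has no pole with $\zeta\ge0$, and $\alpha=q_l(y')$ by homogeneity. Its derivative is thus at least $q_l(y')$ for $0\le\zeta\le1$, whence $q_l(y+y')\ge q_l(y)+q_l(y')$. By continuity this holds for non-negative $y,y'$ at which $\Phi_{l-1}$ is positive.

To prove the lemma we may assume that $\Phi_m(y)>0$. Then $\Phi_l(x^ky)>0$ for all $l$ and $k$, by Lemmas~\ref{exchange} and~\ref{basic}(i). The latter also gives $q_l(x^ky)=r_l^kq_l(y)$. By superadditivity, $q_l(hy)\ge h(r_l)q_l(y)$. Multiply these inequalities over $l$.
\end{proof}

\begin{prop}\label{lower}
$P(f,gh)\ge\dfrac{m!}{m^m}\,\Pi(h)\,P(f,g)$.
\end{prop}

\begin{proof}
Put $Q_g(t)=\Phi_m\big(g\cdot\sum_{i<m}t_ix^i\big)$. This polynomial is stable, homogeneous of degree $m$, and has non-negative coefficients. By \eqref{laplace}, its coefficient of $t_0\cdots t_{m-1}$ is $P(f,g)$. For positive $t_i$, Lemma~\ref{growth} gives
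\[
Q_{gh}(t)\ge\Pi(h)\,Q_g(t)\ge\Pi(h)\,P(f,g)\,t_0\cdots t_{m-1}.
\]
Apply Theorem~\ref{gurvits} to $Q_{gh}$.
\end{proof}

\subsection{Resultants with powers}

\begin{thm}\label{formula}
Let $f$ be normalized and reduced, of degree $m$. Then for every nonzero $g\in\Real_{\ge0}[x]$,
\[
\frac{m!}{m^m}\,\Pi(g)\ \le\ P(f,g)\ \le\ C(f)\,\Pi(g).
\]
If $g$ is not a monomial, then $P(f,g^N)/\Pi(g)^N\to C(f)$ as $N\to\infty$.
\end{thm}

\begin{proof}
The inequalities follow from Propositions~\ref{upper} and~\ref{lower}, since $P(f,1)=1$.

For the limit, write $g^N=\sum_kb_k^{(N)}x^k$, and take independent random integers $\xi_1,\dots,\xi_m$, where $\xi_l=k$ with probability $b^{(N)}_kr_l^k/g(r_l)^N$. Define $\Theta(u_1,\dots,u_m)$ to be $F(u_1,\dots,u_m)\prod_lr_l^{-u_l}$ if $u_1<\dots<u_m$, and $0$ otherwise. Group the terms of \eqref{laplace} by the order of the arguments of $F$. This yields
\[
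\frac{P(f,g^N)}{\Pi(g)^N}=\sum_\sigma\bigg(\prod_lr_l^{\sigma(l)}\bigg)\,\mathbb E\,\Theta\big(\xi_1+\sigma(1),\dots,\xi_m+\sigma(m)\big),
\]
summed over the bijections $\sigma:[1,m]\to[0,m)$.

Each $\xi_l$ is a sum of $N$ independent copies of a variable with mean $r_lg'(r_l)/g(r_l)$. The function $rg'(r)/g(r)$ is strictly increasing, because its derivative with respect to $\log r$ is the variance of a non-constant variable. By Proposition~\ref{distinct} and the law of large numbers, all the differences $\xi_{l+1}-\xi_l$ tend to $+\infty$ in probability. Since $\Theta\ge0$, Lemma~\ref{basic}(iii) shows that the lower limit of each expectation is at least $K$. So the lower limit of the quotient is at least $C(f)$, and Proposition~\ref{upper} completes the proof.
\end{proof}

\begin{cor}\label{factors}
For each $k\ge1$, with the infimum over nonzero $g_i\in\Real_{\ge0}[x]$,
\[
\frac{m!}{m^m}\,C(f)^{1-k}\ \le\ \inf\frac{P(f,g_1\cdots g_k)}{P(f,g_1)\cdots P(f,g_k)}\ \le\ C(f)^{1-k}.
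\]
The quotient tends to $C(f)^{1-k}$ for $g_1=\dots=g_k=g^N$, whenever $g$ is not a monomial.
\end{cor}

\begin{proof}
The lower bound follows from Proposition~\ref{lower} with $h=g_2\cdots g_k$, together with $\Pi(g_i)\ge P(f,g_i)/C(f)$. The rest follows from the limit in Theorem~\ref{formula}.
\end{proof}

\section{The constant in the product formula}\label{constant}

\subsection{Degree at least three}

Taking $g=1$ in Proposition~\ref{upper} shows that $C(f)\ge1$. The failure of the conjecture comes down to the strictness of this inequality.

\begin{prop}\label{strict}
If $m\ge3$, then $C(f)>1$.
\end{prop}

\begin{proof}
Put $\eta_i=\sum_{j>i}a_jr_1^{j-i}$ for $0\le i\le m$. Then $\eta_i>0$ for $i<m$, $\eta_m=0$, and $\eta_{i-1}=r_1(a_i+\eta_i)$. Also $\eta_0=1$, by Lemma~\ref{basic}(iv) with $l=1$. Consider
\[
H(u):=\sum_{i=0}^{m-1}\eta_iF_2(i,u).
\]
For $u\ge1$, parts (iv) and (i) of Lemma~\ref{basic}, with $\rho_2^{-1}=r_1r_2$, give
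\[
H(u)=\sum_{i=1}^m(a_i+\eta_i)F_2(i,u)=r_2\sum_{i=1}^m\eta_{i-1}F_2(i-1,u-1)=r_2H(u-1).
\]
Thus $r_2^{-u}H(u)$ is constant. Computing its limit by Lemma~\ref{basic}(ii), we find that
\begin{equation}\label{conserved}
\sum_{i=0}^{m-1}\eta_iF_2(i,u)=\kappa_1\kappa_2\sum_{i=0}^{m-1}\eta_ir_1^ir_2^u\qquad(u\ge0).
\end{equation}

Suppose that $C(f)=1$. Applying Lemma~\ref{exchange} for $l=m,\dots,3$ bounds $1=F([0,m))$ by a linear combination of the $F_2(i,u)$ in which every pair $i\ne u$ in $[0,m)$ has a positive coefficient. Applying it once more, for $l=2$, bounds this combination by $C(f)$. So equality holds for every pair in the last step:
\[
F_2(i,u)=\kappa_1\kappa_2(r_1^ir_2^u+r_1^ur_2^i)\qquad(i\ne u\text{ in }[0,m)).
\]
Substituting this and $F_2(u,u)=0$ in \eqref{conserved} gives $\sum_{i\ne u}\eta_ir_2^i=\eta_ur_2^u$ for every $u\in[0,m)$. So each of the $m$ positive numbers $\eta_ur_2^u$ is half of their sum, forcing $m=2$.
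\end{proof}

\subsection{The size of the constant}

\begin{prop}\label{size}
$C(f)\le2^{m/2}\,m!$.
\end{prop}

\begin{proof}
Put $\kappa_l^*=\rho_{l-1}^{-1}w_{l-1}Dv_l$. We first show that $\prod_l\kappa_l^*=K$. For any integer $c$ we have $Z(I,J)=Z(c-J,c-I)$. Taking $c=N+m-1$ gives
\[
F(U)=Z\big([0,N+m)\setminus(c-U),\ [m,N+m)\big).
\]
By \eqref{word}, for $u_1<\dots<u_m$ this says that
\[
F(u_1,\dots,u_m)=w_0DA_1^{u_2-u_1-1}D\cdots DA_{m-1}^{u_m-u_{m-1}-1}Dv_m .
\]
Comparison with \eqref{upword} as the differences tend to infinity yields $\prod_lw_{l-1}Dv_l=\prod_lw_lBv_{l-1}$. Since $\rho_0=\rho_m$, the claim follows.

Next we show that
\begin{equation}\label{two}
\kappa_l\kappa_l^*f(r_l)\le2\qquad(1\le l\le m).
\end{equation}
For large $N$ let $I=[-N,N)$, and for $0\le j\le m$ and $k=l-1,l$ put
\begin{align*}
Z_j^+&=Z\big(I,\ [-N+l-1,N+l)\setminus\{j\}\big)=e_l^{\tr}A^{N-j-1}BA^{N+j}e_{l-1},\\
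Z^-&=Z\big(I\setminus\{0\},\ [-N+l,N+l-1)\big)=e_{l-1}^{\tr}A^{N-1}DA^Ne_l,\\
Z_k&=Z(I,\ I+k)=e_k^{\tr}A^{2N}e_k .
\end{align*}
Take matchings $M^+$ and $M^-$ counted by $Z_j^+$ and $Z^-$. Their union has four vertices of degree one. Row $0$ and the two end columns $-N+l-1$ and $N+l-1$ are covered only by $M^+$, and column $j$ only by $M^-$. The path from row $0$ enters columns along edges of $M^+$, so it stops at an end column. The other path joins column $j$ to the other end column. Adding the edge from row $0$ to column $j$ therefore produces a single path between the end columns.

Assign the edges of this path alternately to two new matchings, the edge at the right end column going to the first. On the cycles, assign the edges of $M^+$ to the first and those of $M^-$ to the second. The result is a pair counted by $Z_lZ_{l-1}$. From this pair we can recover $(j,M^+,M^-)$ once we know which of the two edges at row $0$ was added, because the edges at the end columns belong to $M^+$. Hence $\sum_ja_jZ_j^+Z^-\le2Z_lZ_{l-1}$. By \eqref{PF}, $Z_j^+Z^-/(Z_lZ_{l-1})\to\kappa_l\kappa_l^*r_l^j$, and \eqref{two} follows.

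In a matching of $[0,N)$ with $[l,N+l)$ the displacements add up to $lN$. So $t^{lN}e_l^{\tr}A^Ne_l\le f(t)^N$ for $t>0$, and therefore $f(r_l)\ge\rho_lr_l^l$. Since $\prod_lr_l=1$ and $\prod_l\rho_l=\prod_lr_l^{l-1}$, multiplying \eqref{two} over $l$ gives
\[
K^2\prod_lr_l^{2(l-1)}\le2^m .
\]
Finally, $\per(r_l^i)\le m!\prod_lr_l^{l-1}$, as the $r_l$ increase.
\end{proof}

\begin{rem}\label{allf}
Spectral radii depend continuously on $f$, and the reduced polynomials are dense among the normalized ones. Hence Proposition~\ref{lower} and the inequalities \eqref{poisson} hold for every normalized $f$. Rescaling the $r_l$ as in Remark~\ref{normal} extends \eqref{poisson} to every monic $f$ with $f(0)>0$.
\end{rem}

Proposition~\ref{size} is sharp up to an exponential factor.

\begin{prop}\label{extreme}
Let $f_\varepsilon=1+\varepsilon(x+\dots+x^{m-1})+x^m$. Then $C(f_\varepsilon)\to(m!)^2/m^m$ as $\varepsilon\to0^+$.
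\end{prop}

\begin{proof}
By \eqref{rotate}, $A_l^m=I+\varepsilon J_l+O(\varepsilon^2)$, where $J_l$ is the adjacency matrix of the graph in which two $l$-subsets of $[0,m)$ are adjacent when they differ by one exchange. In particular $\rho_l\to1$ and $r_l\to1$. Scale $v_l$ so that its entries have average $1$. As $v_l$ is an eigenvector of $(A_l^m-I)/\varepsilon$, each of its limit points is a non-negative eigenvector of $J_l$. The graph is regular and connected, so all entries of $v_l$ tend to $1$. In the same way, and since $w_lv_l=1$, all entries of $w_l$ tend to $\binom ml^{-1}$.

For $\varepsilon=0$, the vector $Be_S$ is a basis vector if $0\notin S$, and is zero otherwise. Hence $\kappa_l\to\binom{m-1}{l-1}/\binom ml=l/m$. Thus $K\to m!/m^m$, while $\per(r_l^i)\to m!$.
\end{proof}

\section{Multiplicativity of the layered resultant}\label{main}

\subsection{The range of the conjecture}

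\begin{lem}\label{positive}
Let $f\in\Real_{\ge0}[x]$ be normalized. If $f=1+x^m$ or $\deg f=2$, then $P(f,gh)\ge P(f,g)P(f,h)$ for all nonzero $g,h\in\Real_{\ge0}[x]$.
\end{lem}

\begin{proof}
For $f=1+x^m$, the graph on the rows $[0,N)$ and the columns $[0,N+m)$ consists of one path for each residue modulo $m$. So $F(U)$ is $1$ if $U$ is a complete system of residues, and $0$ otherwise. By \eqref{laplace}, $P(f,g)$ is the permanent of the circulant matrix of multiplication by $g$ modulo $x^m-1$. The assertion follows from the inequality $\per(XY)\ge\per X\per Y$ for non-negative matrices.

Now let $f=1+a_1x+x^2$ with $a_1>0$. Define $\phi_n$ for $n\in\Int$ by $\phi_0=0$, $\phi_1=1$, and $\phi_{n+1}=a_1\phi_n+\phi_{n-1}$, so that $\phi_{-n}=(-1)^{n+1}\phi_n$. By Lemma~\ref{basic}(i) and (iv), $F(u,u')=\phi_{|u-u'|}$. For $u,k\ge0$,
\[
\phi_u(\phi_{k+1}+\phi_{|k-1|})=\phi_{u+k}+(-1)^k\phi_{u-k}\le\phi_{u+k}+\phi_{|u-k|};
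\]
the equality holds because both sides satisfy the recurrence in $u$ and agree for $u=0,1$. Write $h=\sum b'_kx^k$. Pairing the terms $(k,k')$ and $(k',k)$, we get for every integer $u$
\[
\sum_{k,k'}b'_kb'_{k'}\phi_{|u+k'-k|}\ \ge\ \phi_{|u|}\sum_{k,k'}b'_kb'_{k'}\phi_{|1+k'-k|}=\phi_{|u|}P(f,h).
\]
Put $u=1+j'-j$, multiply by $b_jb_{j'}$, and sum over $j,j'$.
\end{proof}

\begin{thm}\label{range}
Let $f\in R[\lambda]$.
\begin{enumerate}
\item Suppose $f$ has a corner root $\gamma$ with $m_\gamma\ge3d_\gamma$, and put $d=d_\gamma$. Then \eqref{conj} fails for $g=h=(\lambda^d+\gamma^d)^N$, for all large $N$.
\item If every corner root of $f$ satisfies $m_\gamma\le2$ or $m_\gamma=d_\gamma$, then \eqref{conj} holds for all $g,h$.
\end{enumerate}
In particular, suppose that all $d_\gamma=1$, as is the case when $f$ is a product of linear factors. Then \eqref{conj} holds for all $g,h$ if and only if $f$ has no corner root of multiplicity $\ge3$.
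\end{thm}

\begin{proof}
(i): We have $g_\gamma=(1+x^d)^N$, and all other layer polynomials of $g$ equal $1$. Write $f_\gamma(x)=c\tilde f(tx^d)$, with $c,t>0$ and $\tilde f$ normalized. Then $\tilde f$ is reduced, of degree $\ge3$. By \eqref{local}, Remark~\ref{normal}, and Corollary~\ref{factors},
\[
\theta(f;g,h)=\theta\big(\tilde f;\,(1+x/t)^N,\,(1+x/t)^N\big)^d\longrightarrow C(\tilde f)^{-d}.
\]
This limit is less than $1$, by Proposition~\ref{strict}.

(ii): By Remark~\ref{normal} and Lemma~\ref{positive}, each factor in \eqref{local} is at least $1$.
\end{proof}

\subsection{Multiplicativity up to a bounded factor}

The next theorem needs no hypothesis on $f$.

\begin{thm}\label{loss}
For all $f,g,h\in R[\lambda]$,
\[
\prod_\gamma(\sqrt2\,m_\gamma)^{-m_\gamma}\ \le\
\frac{s(|\res(f,gh)|)}{s(|\res(f,g)|)\,s(|\res(f,h)|)}\ \le\
\prod_\gamma(\sqrt2\,e\,m_\gamma)^{m_\gamma},
\]
the products taken over the corner roots of $f$. The infimum $c_m$ of this ratio, over all $f$ of degree $m\ge1$ and all $g,h$, satisfies
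\[
(\sqrt2\,m)^{-m}\ \le\ c_m\ \le\ \frac{m^m}{(m!)^2}.
\]
In particular $\log c_m=-m\log m+O(m)$.
\end{thm}

\begin{proof}
For a normalized real $f$ of degree $m$, Proposition~\ref{lower} and \eqref{poisson}, which apply by Remark~\ref{allf}, give
\[
\frac{m!}{m^m}\cdot\frac1{2^{m/2}m!}\ \le\ \theta(f;g,h)\ \le\ 2^{m/2}m!\,\Big(\frac{m^m}{m!}\Big)^2 .
\]
The left side is $(\sqrt2\,m)^{-m}$, and the right side is at most $(\sqrt2\,e\,m)^m$ since $m!>(m/e)^m$. The first assertion follows from \eqref{local}, and it implies the lower bound for $c_m$ since $\sum_\gamma m_\gamma=m$.

For the upper bound, let $1$ denote the unit of $\tG$, and for $q\in\Net$ take
\[
f=\xl{1}{q}\lambda^m+\lambda^{m-1}+\dots+\lambda+\xl{1}{q},\qquad g=h=(\lambda+1)^N .
\]
By \eqref{local} and Corollary~\ref{factors}, the ratio tends to $1/C(f_\varepsilon)$ as $N\to\infty$, where $\varepsilon=1/q$. Now let $q\to\infty$ and use Proposition~\ref{extreme}.
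\end{proof}

\begin{rem}
For $m\le2$ we have $c_m=1=m^m/(m!)^2$. We do not know whether $c_m=m^m/(m!)^2$ for all $m$. The only corner roots not covered by Theorem~\ref{range} are those with $m_\gamma=2d_\gamma\ge4$, and we do not know whether \eqref{conj} can fail on account of these.
\end{rem}

\section{Examples}\label{examples}

\begin{exampl}
The lower constant in \eqref{poisson} is optimal. For $f=1+x^m$ all the $r_l$ equal $1$. For $g=1+x+\dots+x^{m-1}$, the circulant in the proof of Lemma~\ref{positive} has all entries $1$, so $P(f,g)=m!$ and $\Pi(g)=m^m$.
\end{exampl}

\begin{exampl}\label{explicit}
Take $L=\Net$ and
\[
f=\lambda^3+\lambda^2+\lambda+1,\qquad g=h=\lambda^{12}+\xl{1}{3}\lambda^6+1 .
\]
All coefficients have the same value, so we compute with the real polynomials $1+x+x^2+x^3$ and $1+3x^6+x^{12}$.

Put $G(u,u')=F(0,u,u+u')$. This is symmetric, since $f$ is palindromic. By Lemma~\ref{basic}(i) and (iv), $G(u,u')=\sum_{j=1}^3G(u-j,u')$ for $u\ge3$. Directly, $G(0,u')=0$, $G(1,1)=G(1,2)=1$, and $G(2,2)=2$. Hence
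\[
G(u,u')=\tau_u\tau_{u'}+\tau_{u-1}\tau_{u'-1},
\]
where $\tau_{-1}=\tau_0=0$, $\tau_1=1$, and $\tau_n=\tau_{n-1}+\tau_{n-2}+\tau_{n-3}$ for $n\ge2$. For a polynomial $\sum b_ix^{6i}$, the right side of \eqref{laplace} becomes
\[
\sum_ib_i^3+\sum_{i<j}b_ib_j(b_i+b_j)\,p_{6(j-i)}+\sum_{i<j<k}b_ib_jb_k\,M\big(6(j-i),6(k-j)\big),
\]
where $p_n=\tau_{n+1}+\tau_{n-1}+2\tau_{n-2}$, and $M(u,u')=M(u',u)$ is the sum of $G(u+i,u'+i')$ over
\[
(i,i')=(1,1),\ (2,-1),\ (-1,2),\ (1,-2),\ (-2,1),\ (-1,-1).
\]
The coefficients of $g$ are $(1,3,1)$, and those of $g^2$ are $(1,6,11,6,1)$. The terms and their multiplicities are as follows.
\[
\begin{array}{l|r|r|r}
\text{term}&\text{value}&\text{in }P(f,g)&\text{in }P(f,g^2)\\ \hline
1&1&29&1765\\
p_6&39&24&2328\\
p_{12}&1499&2&696\\
p_{18}&58035&0&84\\
p_{24}&2246915&0&2\\
M(6,6)&1862&3&528\\
M(6,12)&71934&0&204\\
M(6,18)&2785022&0&12\\
M(12,12)&2779102&0&11
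\end{array}
\]
Thus $s(|\res(f,g)|)=9549$, and
\[
s(|\res(f,gh)|)=90\,152\,689\ <\ 91\,183\,401=s(|\res(f,g)|)\,s(|\res(f,h)|).
\]
\end{exampl}

\begin{rem}
Example~\ref{explicit} uses only the layers generated by $1$. It therefore refutes \eqref{conj} over every partially ordered sorting semiring in which $1<2<3<\cdots$, and also over the truncation $\{1,\dots,q\}$ of $\Net$ for every $q>90\,152\,689$.
\end{rem}

\end{document}
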